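\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{as}[thm]{ASSUMPTION}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{remark}[thm]{REMARK}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}

\title{Freezing and Convergence in the Blob Method for Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K65, 35Q70, 49Q22, 65M12, 65M75}
\keywords{Particle method, porous medium equation, Wasserstein gradient flow, blob method}

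\begin{document}

\begin{abstract}
The blob method of Carrillo, Craig, and Patacchini approximates the diffusion $\Delta\rho^m$ by deterministic particles that follow the gradient flow of a regularized energy. Its authors proved convergence for $m=2$ and data of bounded entropy, and asked what happens for other exponents and for particle data. We identify an obstruction to convergence, show that it occurs, and remove it. First, for every $m\neq2$ and in every dimension, there is a smooth, compactly supported mollifier for which the method freezes: certain smooth, uniformly bounded data do not diffuse at all. For large $m$, freezing also occurs with the Gaussian mollifier. Second, we prove a rigidity theorem for the regularized energy and deduce that solutions converge strongly if and only if they are in local equilibrium on the scale $\e$ of one blob. Third, we enforce local equilibrium by a deterministic, energy decreasing correction, whose mean total displacement need exceed $\e$ only by an arbitrarily slowly diverging factor. The corrected method converges for all $m\geq1$, in every dimension, for every admissible mollifier, and from arbitrary configurations of $N$ equal particles with bounded energy and second moment, as soon as $N\e^d\to\infty$. No regularity of the solution, randomness, or entropy bound is needed. The same holds for the uncorrected method under backward Euler time stepping with $\e^2\ll\tau\ll1$, provided that each step is optimal with respect to moving one particle.
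\end{abstract}

\maketitle

\section{Introduction}

The heat, porous medium, and Fokker--Planck equations all belong to the family
\begin{equation}\label{pde}
\partial_t\rho=\underbrace{\Delta\rho^m\vphantom{(}}_{\text{diffusion}}+\underbrace{\nabla\cdot(\rho\nabla V)}_{\text{drift}}+\underbrace{\nabla\cdot(\rho\,\nabla W*\rho)}_{\text{interaction}},\qquad m\geq1 .
\end{equation}
Its solutions are the Wasserstein gradient flows \cite{JKO,Otto,AGS} of
\[
\E(\rho)=\F(\rho)+\int V\,d\rho+\frac12\int W*\rho\,d\rho,\qquad
\F(\rho)=\int F(\rho)\,d\rho,\qquad
F(s)=\begin{cases}\log s&\text{for }m=1,\\ \frac{s^{m-1}}{m-1}&\text{for }m>1.\end{cases}
\]
Since $\F$ is infinite on Dirac masses, this structure does not directly yield a particle method. Carrillo, Craig, and Patacchini \cite{CCP} proposed to replace $\F$ by
\begin{equation}\label{Feps}
\F_\e(\mu)=\int F(\varphi_\e*\mu)\,d\mu,
\end{equation}
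where $\varphi_\e$ is a mollifier of width $\e$. We write $\E_\e$ for the resulting total energy. For $\mu=\sum_{i=1}^Nm_i\delta_{x_i}$, the gradient flow of $\E_\e$ is the \emph{blob method}
\begin{equation}\label{ode}
\dot x_i=-\sum_jm_j\big(w_i^{m-2}+w_j^{m-2}\big)\nabla\varphi_\e(x_i-x_j)-\nabla V(x_i)-\sum_jm_j\nabla W(x_i-x_j),
\end{equation}
where $w_i=\sum_jm_j\varphi_\e(x_i-x_j)$. The method is deterministic, dissipates an energy, and involves only finite sums.

It is shown in \cite{CCP} that $\F_\e$ $\Gamma$-converges to $\F$ for all $m\geq1$. Convergence of the flows is proved there for $m\geq2$ under three hypotheses \cite[Theorem 5.8]{CCP}: (A0) the initial data are well prepared, meaning that their energies converge to that of the limit; (A1) a nonlocal $BV$ norm stays bounded along the flows; (A2) the mollified solutions converge strongly. For $m=2$, the last two follow from bounds on the initial energy, entropy, and second moment \cite[Corollary 5.9]{CCP}. The entropy bound excludes particles. The cases $m>2$ and $1\leq m<2$, more general data, and the right relation between $\e$ and the number of particles were left as open problems.

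For $m=2$, the theory goes back to Oelschl\"ager \cite{Oel} and to Lions and Mas-Gallic \cite{LMG}. It has since been extended \cite{BE,CEHT} and made quantitative \cite{CEFS,CGS}. For $m\neq2$, later work has turned to energies of the form $\F(\varphi_\e*\mu)$ \cite{CEW,CJT,CESW}. These are convex under linear interpolation, at the price of a $d$-dimensional integral in the velocity of each particle. For that regularization, Kim and Park \cite{KP} recently reached the scaling $N\e^d\to\infty$ for $m\geq2$, with independent initial positions and a Brownian noise that may vanish in the limit. Deng, Gangbo, and Wang \cite{DGW} treat its implicit time steps under the same scaling. Agazzi, Bruno, Pasqualotto, and Rigollet \cite{ABPR} obtain rates for a nonvariational approximation of the heat equation with a resolvent kernel and smooth positive data. None of these results applies to \eqref{Feps} when $m\neq2$.

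The purpose of this paper is to explain what distinguishes $m\neq2$ from $m=2$, and to obtain from \eqref{Feps} a particle method that converges with no assumption on the approximate solutions. Our first finding is that the difficulty is real. For each $m\neq2$ and each $d$ we construct a mollifier, admissible in the sense of \cite{CCP}, such that every bounded, compactly supported density $\rho_0$ has smooth, uniformly bounded approximations whose flows satisfy
\[
\sup_{t\geq0}W_2(\mu_\e(t),\rho_0)\leq C\e ;
\]
see Theorem \ref{freeze}. The norm in (A1) is then at least of order $1/\e$. Thus $m=2$ is the only exponent for which bounds on the energy, entropy, and second moment guarantee convergence for all mollifiers. For large $m$, freezing occurs with the Gaussian mollifier as well; see Theorem \ref{gauss}. The data in these two theorems are not well prepared, but (A0) alone does not guarantee convergence either; see Proposition \ref{coarse}.

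In a frozen state, the first variation $q$ of $\F_\e$ has a well at each cluster of mass, so that mass stays where it is although $q$ is lower a distance $O(\e)$ away. Our second result is that nothing else can go wrong. The flows converge strongly to the solution of \eqref{pde} if and only if such misplaced mass carries a vanishing share of the pressure; see Theorem \ref{criterion}.

This suggests a remedy. Let the particles follow \eqref{ode}, but whenever a particle $i$ can lower the energy by $\theta m_i$ through a jump of length at most $\ell$, let it jump. Our main result, Theorem \ref{main}, states that if
\[
\e\ll\ell\ll\theta\ll1\qquad\text{and}\qquad\max_im_i\ll\e^d,
\]
then this method converges to the solution of \eqref{pde}. It holds for every $m\geq1$, every dimension, every mollifier admitted in \cite{CCP}, and every convergent sequence of initial configurations with bounded energy and second moment. The solution may be unbounded and may have free boundaries. For equal masses, the condition on the masses reads $N\e^d\to\infty$, and it cannot be dropped. Over the whole time interval, the jumps move the particles by a mean distance $O(\ell/\theta)$, which can be taken as close to the order $\e$ as one likes. The jumps may also be omitted if time is discretized implicitly with a step $\tau\gg\e^2$; see Theorem \ref{implicit}.

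The main tool is a rigidity statement, Theorem \ref{rigid}: if $q$ attains its minimum at every point of the support of $\mu$, then $\mu$ behaves, after mollification, like a constant density. No convexity of $\F_\e$ is used. The closest precedent we know is the theorem of Leinster and Meckes \cite{LM} on maximizing diversity, in which global optimizers of the analogue of \eqref{Feps} on a finite set have constant $\varphi*\mu$ on their support. We also use the mollifier exchange argument of \cite{LMG,CCP} and a version of Allard's strong constancy lemma \cite{Allard}. Pinning by small scale wells, and its dependence on the time step, are familiar from the theory of wiggly energies \cite{ACJ,Braides}, and our threshold rule resembles the stability condition for rate-independent systems \cite{MR}.

The plan of the paper is the following. Section \ref{sec:prelim} fixes notation and states two auxiliary lemmas, which are proved in Appendix \ref{app}. Section \ref{sec:rigid} proves the rigidity theorem, and Section \ref{sec:conv} derives the convergence criterion. Section \ref{sec:freeze} contains the counterexamples. Section \ref{sec:particles} proves convergence of the two particle methods.

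Some questions are not settled here. We do not decide whether the uncorrected flow, in continuous time, converges for data that are both well prepared and of bounded entropy, or for grid data with spacing $o(\e)$. Our proof uses compactness and gives no rate. Finally, we do not treat singular interactions such as that of the Keller--Segel equation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We write $B_R(x)$ for open balls, $B_R=B_R(0)$, $M_p$ for the $p$th moment, $\cP_p$ for the probability measures on $\Rd$ with finite $p$th moment, and $W_p$ for the Wasserstein distance. For a kernel $k$ we set $k_\e=\e^{-d}k(\cdot/\e)$. The parameter $\e\in(0,1]$ tends to zero along a sequence. Constants $C,c>0$ never depend on $\e$ or on the number of particles. The following two assumptions are in force throughout. The first is equivalent to \cite[Assumption 2.1]{CCP}.

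\begin{as}[mollifier]\label{as:moll}
We have $\varphi=\zeta*\zeta$, where $\zeta\in C^2(\Rd)$ is an even probability density and, for some $\alpha>0$,
\[
(1+|x|)\zeta(x)+|\nabla\zeta(x)|\leq C(1+|x|)^{-d-2\alpha}.
\]
\end{as}

\begin{as}[potentials]
The potentials $V,W\in C^2(\Rd)$ are bounded below and have bounded Hessians, and $W$ is even.
\end{as}

It follows that $\varphi\in C^2_b(\Rd)$ and $\max\varphi=\varphi(0)>0$. We put
\[
\kappa(x)=|x|\zeta(x),\qquad\Phi(x)=(1+|x|)^{-d-\alpha}.
\]
Each of $\zeta$, $|\nabla\zeta|$, $\kappa$, and $(1+|x|)\varphi$ is continuous and bounded by $C(1+|x|)^{-\alpha}\Phi$.

\subsection{Convolution of measures}
Let $\mu\geq0$ be a measure with $\int\Phi\,d\mu<\infty$. The function $w=\varphi_\e*\mu$ is positive on the support of $\mu$. We define the measures
\[
\nu=w^{-1}\mu,\qquad\eta=w^{m-2}\mu,\qquad\Pi=w^{m-1}\mu,
\]
and the functions
\[
n=\zeta_\e*\mu,\qquad b=\zeta_\e*\eta,\qquad z=\varphi_\e*\eta,\qquad q=F(w)+z.
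\]
One may think of $\nu$ as volume and of $\Pi$ as pressure, while $q$ is the first variation of $\F_\e$. These objects inherit any subscript carried by $\mu$. For a probability measure, $\Pi(\Rd)=(m-1)\F_\e(\mu)$ if $m>1$, and $\Pi(\Rd)=1$ if $m=1$. Replacing $\mu$ by $A\mapsto\e^{-d}\mu(\e A)$ reduces statements about a single measure to the case $\e=1$.

\begin{lem}[volume bound]\label{volume}
With constants independent of $\mu$, we have $\nu(B_\e(x))\leq C\e^d$ for all $x$, and
\[
\Phi_\e*\nu\leq C,\qquad\Phi_\e*\mu\leq C(\Phi_\e*\Pi)^{1/m},\qquad\Phi_\e*\eta\leq C(\Phi_\e*\Pi)^{1-1/m}.
\]
Moreover, $\E_\e(\mu)\geq-C-M_1(\mu)$ for all $\mu\in\cP_2$.
\end{lem}

The next lemma is a quantitative form of Allard's argument \cite{Allard}. The sign of $f$ is essential.

\begin{lem}[compactness]\label{allard}
Let $0\leq f\in L^1(\Rd)$ vanish outside $B_M$, and suppose that
\[
\Big|\int f\,\nabla\cdot\xi\,dx\Big|\leq A\|\xi\|_\infty+e\|\nabla\xi\|_\infty\qquad\text{for all }\xi\in C_c^\infty(\Rd;\Rd).
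\]
Then, for $|h|\leq s\leq1$ and with $C=C(d,M)$,
\[
\|f(\cdot+h)-f\|_{L^1}\leq C\big(sA+e+(s^{-d}e\|f\|_{L^1})^{1/2}\big).
\]
\end{lem}

\subsection{Gradient flows}
We identify limits by the following standard fact; see \cite[Theorems 8.3.1, 10.4.6, and 11.1.4]{AGS}.

\begin{prop}[uniqueness]\label{unique}
Let $\rho:[0,T]\to\cP_2$ be weak-$^*$ continuous and solve $\partial_t\rho+\nabla\cdot(v\rho)=0$, with $\int_0^T\!\int|v|^2d\rho\,dt<\infty$. Suppose that, for almost every $t$, we have $\F(\rho)<\infty$ and
\[
v\rho=-\nabla\rho^m-\rho\nabla(V+W*\rho)
\]
in distributions. Then $\rho$ is the unique gradient flow of $\E$ starting from $\rho(0)$.
\end{prop}

The next notion covers the regularized flows and both of our particle methods.

\begin{defi}[approximate flow]\label{approx}
Let $\mu_\e:[0,T]\to\cP_2$ be measurable, and let $v_\e=-\nabla(q_\e+V+W*\mu_\e)$. We call $(\mu_\e)_\e$ an \emph{approximate flow with datum} $\rho_0$ if $\mu_\e(0)\wsto\rho_0$ and
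\begin{enumerate}[(i)]
\item $\sup_t\F_\e(\mu_\e(t))\leq C$ and $\int_0^T\!\int|v_\e|^2d\mu_\e\,dt\leq C$;
\item $\partial_t\mu_\e+\nabla\cdot(v_\e\mu_\e)\to0$ in distributions on $(0,T)\times\Rd$;
\item $\sup_tW_1(\mu_\e(t),\tilde\mu_\e(t))\to0$ for some curves $\tilde\mu_\e$ bounded in $C^{1/2}([0,T];\cP_2)$.
\end{enumerate}
\end{defi}

Solutions of \eqref{ode}, and for $m\geq2$ all gradient flows of $\E_\e$ \cite[Section 5]{CCP}, are approximate flows when
\begin{equation}\label{data}
\mu_\e(0)\wsto\rho_0,\qquad\F_\e(\mu_\e(0))\leq C,\qquad M_2(\mu_\e(0))\leq C.
\end{equation}
Indeed, with $D(t)=\int_0^t\!\int|v_\e|^2d\mu_\e\,ds$, we have $\E_\e(\mu_\e(t))+D(t)\leq C$ and $M_1(\mu_\e(t))\leq C+\sqrt{TD(t)}$. Lemma \ref{volume} then bounds $D$, and we may take $\tilde\mu_\e=\mu_\e$.

\section{Local equilibria of regularized internal energies}\label{sec:rigid}

Energy dissipation controls $\nabla q$ on the support of $\mu$ only. In this section we show what is gained if the values of $q$ at nearby points can be compared as well. It is convenient to measure $q$ in units of density.

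\begin{defi}[unstable set]
The \emph{equilibrium density} of $\mu$ is the continuous function
\[
r=\Big(\frac{m-1}{m}\,q\Big)^{1/(m-1)}\ \text{ for }m>1,\qquad r=we^{z-1}\ \text{ for }m=1.
\]
For $L\geq1$, the \emph{unstable set} of $\mu$ is
\[
S_{\e,L}=\Big\{x\in\Rd:\ r(x)>\Big(1+\frac1L\Big)\min_{|y-x|\leq L\e}r(y)+\frac1L\Big\}.
\]
\end{defi}

If $\mu$ is a constant density, then $r$ equals that constant. In general $r\geq cw$, and $S_{\e,L}$ increases with $L$. The quantity we need to control is the \emph{defect}
\[
\cR=\e\,(\kappa_\e*\eta)|\nabla n|+\e\,(\kappa_\e*\mu)|\nabla b|+|nb-n^m|.
\]
As functions of $\mu$, the density $r$ is homogeneous of degree one, while $\Pi$ and $\cR$ are homogeneous of degree $m$. Lemma \ref{volume} gives
\begin{equation}\label{Rbound}
\cR+n^m+w^m\leq C\,\Phi_\e*\Pi .
\end{equation}

We begin with exact equilibria.

\begin{thm}[rigidity]\label{rigid}
Let $\e=1$. Let $\mu\neq0$ satisfy $\int\Phi\,d(\mu+\eta)<\infty$, and suppose that $r\geq1$ on $\Rd$ and $r=1$ on $\operatorname{supp}\mu$. Then $w\geq1$ on $\Rd$, $w=1$ on $\operatorname{supp}\mu$, and
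\[
\int_{B_\Lambda}\cR\,dx\leq\omega(\Lambda)|B_\Lambda|\qquad\text{for all }\Lambda\geq1,
\]
where $\omega$ depends only on $\zeta$, $m$, and $d$, and $\omega(\Lambda)\to0$ as $\Lambda\to\infty$.
\end{thm}

\begin{proof}
The hypothesis says that
\begin{equation}\label{EL}
F(w)+z\geq F(1)+1\quad\text{on }\Rd,\qquad\text{with equality on }\operatorname{supp}\mu.
\end{equation}
Since $z\geq0$, we get $w\leq C$ on the support. As $\mu=w\nu$, Lemma \ref{volume} gives $\Phi*\mu\leq C$ on $\Rd$.

We first record a localized form of the positive definiteness of $\varphi$. Let $0\leq\chi\leq1$ be $\Lambda^{-1}$-Lipschitz, equal to one on $B_\Lambda(x_0)$, and zero outside $B_{2\Lambda}(x_0)$. For a signed measure $\sigma$ with $|\sigma|\leq C(\mu+dx)$, symmetrization gives
\begin{equation}\label{IMS}
\int\chi^2(\varphi*\sigma)\,d\sigma=\|\zeta*(\chi\sigma)\|_{L^2}^2+\frac12\iint\varphi(x-y)(\chi(x)-\chi(y))^2\,d\sigma(x)\,d\sigma(y).
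\end{equation}
Furthermore,
\begin{equation}\label{cut}
\int\varphi(x-y)(\chi(x)-\chi(y))^2\,(d\mu(y)+dy)\leq\frac C\Lambda\Big(1+\frac{|x-x_0|}\Lambda\Big)^{-d-1}.
\end{equation}
For $|x-x_0|\leq4\Lambda$ this follows from $(\chi(x)-\chi(y))^2\leq|x-y|/\Lambda$. For other $x$, the integral is at most $C\Lambda^d|x-x_0|^{-d-1}$.

We now show that $w=1$ on the support. Suppose first that $1\leq m\leq2$. By H\"older's inequality,
\[
z=\varphi*(w^{m-1}\nu)\leq w^{m-1}(\varphi*\nu)^{2-m}\leq Cw^{m-1},
\]
so \eqref{EL} forces $w\geq c$. Let $w_-$ and $w_+$ be the infimum and supremum of $w$ on the support. Then $w_+^{m-2}w\leq z\leq w_-^{m-2}w$. Evaluating the equality in \eqref{EL} along maximizing and minimizing sequences yields
\[
F(w_+)+w_+^{m-1}\leq F(1)+1\leq F(w_-)+w_-^{m-1}.
\]
Hence $w_+\leq1\leq w_-$.

Suppose next that $m>2$, and let $f=w^{m-2}-1$. Since $w$ is bounded, $|f|\leq C|w-1|$. On the support, \eqref{EL} gives $\varphi*(f\mu)=z-w=F(1)-F(w)+1-w$, and therefore
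\[
-f\,\varphi*(f\mu)\geq|f|\,|w-1|\geq cf^2.
\]
Apply \eqref{IMS} to $\sigma=f\mu$, and use $2|f(x)f(y)|\leq f(x)^2+f(y)^2$ and \eqref{cut}. We obtain
\[
\int_{B_\Lambda(x_0)}f^2\,d\mu\leq\frac C\Lambda\int\Big(1+\frac{|x-x_0|}\Lambda\Big)^{-d-1}f^2\,d\mu .
\]
Let $I<\infty$ be the supremum over $x_0$ of the left side. Covering $\Rd$ by balls of radius $\Lambda$ gives $I\leq CI/\Lambda$. Thus $I=0$ for large $\Lambda$, and again $w=1$ on the support.

In both cases it follows that $\eta=\mu$, $b=n$, and $z=w$. Then \eqref{EL} gives $w\geq1$ on $\Rd$. Now take $\sigma=\mu-dx$ in \eqref{IMS}. The left side equals $-\int\chi^2(w-1)\,dx\leq0$, so $\|\zeta*(\chi\sigma)\|_{L^2}^2\leq C\Lambda^{d-1}$ by \eqref{cut}. Since $|\zeta*(\chi\sigma)-\chi(n-1)|\leq C/\Lambda$, we conclude that
\begin{equation}\label{nconst}
\int_{B_\Lambda(x_0)}(n-1)^2\,dx\leq C\Lambda^{d-1}\qquad\text{for all }x_0.
\end{equation}

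Finally, $\cR\leq C(|\nabla n|+|n-1|)$. The function $\nabla n$ has the modulus of continuity
\[
\omega_0(s)=C\sup_{|h|\leq s}\,\sup_y\frac{|\nabla\zeta(y+h)-\nabla\zeta(y)|}{\Phi(y)},
\]
which tends to zero with $s$. Thus $|\partial_kn(x)|\leq s^{-1}|n(x+se_k)-n(x)|+\omega_0(s)$. By \eqref{nconst}, for $s\leq1$ the mean of $\cR$ over $B_\Lambda$ is at most $C(s^{-1}\Lambda^{-1/2}+\omega_0(s))$. We choose $s=\Lambda^{-1/4}$.
\end{proof}

Homogeneity turns the rigidity theorem into an estimate for all measures, with no bound on their density.

\begin{prop}[defect estimate]\label{defect}
Let $\e=1$. For every $\gamma>0$ there exist $\Lambda,L\geq1$ such that, for every finite measure $\mu\geq0$ and every $x_0$,
\[
\int_{B_\Lambda(x_0)}\cR\,dx\leq\gamma\int_{B_\Lambda(x_0)}(1+\Phi*\Pi)\,dx+L\,\Pi\big(S_{1,L}\cap B_L(x_0)\big).
\]
\end{prop}

\begin{proof}
Fix $\Lambda$, to be chosen at the end. Suppose that for each integer $L=k$ the inequality fails for some $\mu_k$, with unstable set $S_k$ and, after translation, with $x_0=0$. Let $\lambda_k^m$ be the mean of $\Phi*\Pi_k$ over $B_\Lambda$. By \eqref{Rbound}, $\lambda_k^m\geq c\gamma$. Replace $\mu_k$ by $\mu_k/\lambda_k$, keeping the sets $S_k$. Then
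\begin{equation}\label{normalized}
\int_{B_\Lambda}\Phi*\Pi_k\,dx=|B_\Lambda|,\qquad\int_{B_\Lambda}\cR_k\,dx>\gamma|B_\Lambda|,\qquad\Pi_k(S_k\cap B_k)\leq\frac{C|B_\Lambda|}k,
\end{equation}
and
\begin{equation}\label{stable}
r_k(x)\leq\Big(1+\frac1k\Big)r_k(y)+\frac1{k\lambda_k}\qquad\text{for }x\notin S_k,\ |y-x|\leq k.
\end{equation}

By Lemma \ref{volume}, $\int\Phi\,d(\mu_k+\eta_k)$ is bounded. Along a subsequence, $\mu_k\to\mu$ and $\eta_k\to\bar\eta$ in duality with $C_c(\Rd)$. The kernels $\zeta,\nabla\zeta,\kappa,\varphi$ are continuous and are $o(\Phi)$ at infinity, so their convolutions with these measures converge locally uniformly. Hence $w_k\to w$, $r_k\to\bar r$, and $\cR_k\to\bar\cR$ locally uniformly, where $\bar r$ and $\bar\cR$ are computed from the pair $(\mu,\bar\eta)$. Since $\bar\cR\not\equiv0$, we have $\mu\neq0$.

Let $x\in\operatorname{supp}\mu$. Since $w(x)>0$, every ball $B$ centered at $x$ has $\liminf_k\Pi_k(B)>0$. By \eqref{normalized} there are $x_k\notin S_k$ with $x_k\to x$, and \eqref{stable} gives $\bar r(x)\leq\bar r(y)$ for all $y$. Thus $\bar r$ equals its infimum $\bar\rho$ on the support, and $\bar\rho\geq cw(x)>0$.

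On the open set $\{w>0\}$ we have $\bar\eta=w^{m-2}\mu$. Moreover $\bar\eta(\{w=0\})=0$. For $m>1$ this follows from $\eta_k=w_k^{m-1}\nu_k$ and the local bound on $\nu_k$. For $m=1$ the set is empty, because $\bar r>0$. Therefore $\bar\eta=\eta$, and Theorem \ref{rigid} applies to $\mu/\bar\rho$. It gives $w\geq\bar\rho$ and $\gamma\leq\bar\rho^m\omega(\Lambda)$. By \eqref{Rbound} and \eqref{normalized}, the mean of $w^m$ over $B_\Lambda$ is at most a constant $C$ independent of $\Lambda$. Hence $\gamma\leq C\omega(\Lambda)$, which is false for large $\Lambda$.
\end{proof}

We can now identify the force $\mu\nabla q$ with a pressure gradient.

\begin{defi}[local equilibrium]
Curves $\mu_\e:[0,T]\to\cP_2$ are in \emph{local equilibrium} if
\begin{equation}\label{LE}\tag{LE}
\lim_{\e\to0}\int_0^T\Pi_\e\big(S_{\e,L}\cap B_L\big)\,dt=0\qquad\text{for every }L\geq1,
\end{equation}
where $\Pi_\e$ and $S_{\e,L}$ are those of $\mu_\e(t)$.
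\end{defi}

\begin{cor}[pressure]\label{pressure}
Suppose that $\sup_t\F_\e(\mu_\e(t))\leq C$ and that \eqref{LE} holds. For every $M$ there are functions $e_\e\to0$ in $L^1(0,T)$ such that
\[
\Big|\int\xi\cdot\nabla q_\e\,d\mu_\e+\int n_\e^m\,\nabla\cdot\xi\,dx\Big|\leq e_\e(t)\|\nabla\xi\|_\infty\qquad\text{for all }\xi\in C_c^\infty(B_M;\Rd).
\]
\end{cor}

\begin{proof}
We omit the subscript on $\mu_\e$. Since $\varphi_\e=\zeta_\e*\zeta_\e$,
\[
\int\xi\cdot\nabla q\,d\mu=\int\big(\zeta_\e*(\xi\eta)\cdot\nabla n+\zeta_\e*(\xi\mu)\cdot\nabla b\big)\,dx.
\]
Taking $\xi$ out of the convolutions turns the right side into $-\int nb\,\nabla\cdot\xi\,dx$. The error in doing so is controlled by
\[
|\zeta_\e*(\xi\eta)-\xi b|\leq\e\|\nabla\xi\|_\infty\,\kappa_\e*\eta,\qquad|\zeta_\e*(\xi\mu)-\xi n|\leq\e\|\nabla\xi\|_\infty\,\kappa_\e*\mu .
\]
Outside $B_{M+1}$ only distances larger than one contribute, and there $\kappa_\e$ may be replaced by $C\e^\alpha\Phi_\e$. Since $\Pi(\Rd)\leq C$, Lemma \ref{volume} shows that we may take
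\[
e_\e=C\int_{B_{M+1}}\cR\,dx+C\e^\alpha .
\]
Given $\gamma>0$, rescale Proposition \ref{defect} and integrate it over $x_0\in B_{M+2}$. For small $\e$ this gives
\[
\int_{B_{M+1}}\cR\,dx\leq\gamma\big(|B_{M+3}|+C\,\Pi(\Rd)\big)+L^{d+1}\,\Pi(S_{\e,L}\cap B_{M+3}).
\]
Integrate in time, let $\e\to0$ using \eqref{LE}, and then let $\gamma\to0$.
\end{proof}

\section{Convergence of gradient flows}\label{sec:conv}

We now show that local equilibrium is exactly what strong convergence requires.

\begin{thm}[convergence criterion]\label{criterion}
Let $m\geq1$, and let $(\mu_\e)_\e$ be an approximate flow with datum $\rho_0$. If \eqref{LE} holds, then
\begin{equation}\label{conclusion}
\sup_{t\in[0,T]}W_1(\mu_\e(t),\rho(t))\to0\qquad\text{and}\qquad\zeta_\e*\mu_\e\to\rho\ \text{ in }L^m_{\rm loc}([0,T]\times\Rd),
\end{equation}
where $\rho$ is the gradient flow of $\E$ starting from $\rho_0$. Conversely, if $\zeta_\e*\mu_\e$ converges in $L^m_{\rm loc}([0,T]\times\Rd)$, then \eqref{LE} holds.
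\end{thm}

\begin{proof}
In both directions it suffices to argue along a subsequence of any given subsequence.

Assume \eqref{LE}. Bounded subsets of $\cP_2$ are precompact for $W_1$. By Definition \ref{approx}(iii) and the Arzel\`a--Ascoli theorem, we may assume that $\mu_\e(t)\to\rho(t)$ in $W_1$, uniformly in $t$, for a curve $\rho\in C^{1/2}([0,T];\cP_2)$ with $\rho(0)=\rho_0$. We have $\F(\rho(t))\leq\liminf_\e\F_\e(\mu_\e(t))\leq C$ by \cite[Theorem 4.1]{CCP}. By \cite[Theorem 5.4.4]{AGS} we may also assume that $v_\e\mu_\e\to v\rho$ in distributions, with $v\in L^2(d\rho\,dt)$. Then $\partial_t\rho+\nabla\cdot(v\rho)=0$.

Since $\nabla V$ and $\nabla W$ grow at most linearly, $\int|\nabla q_\e|\,d\mu_\e$ is bounded in $L^1(0,T)$. By \eqref{Rbound}, $\|n_\e(t)\|_{L^m}\leq C$. Fix $M>2$ and a cutoff $0\leq\chi\in C_c^\infty(B_M)$ equal to one on $B_{M-1}$, and let $f_\e=\chi n_\e^m$. Corollary \ref{pressure}, applied to $\chi\xi$, shows that $f_\e(t)$ satisfies the hypothesis of Lemma \ref{allard}, with $A$ bounded in $L^1(0,T)$ and $e\to0$ in $L^1(0,T)$. Consequently,
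\[
\limsup_{\e\to0}\,\sup_{|h|\leq s}\int_0^T\|f_\e(t,\cdot+h)-f_\e(t)\|_{L^1}\,dt\leq Cs .
\]
Let $\vartheta\in C_c^\infty(B_1)$ be a radial probability density. Since $|a-a'|^m\leq|a^m-a'^m|$ for $a,a'\geq0$, we deduce
\[
\limsup_{\e\to0}\|n_\e-\vartheta_s*n_\e\|^m_{L^m([0,T]\times B_{M-2})}\leq Cs.
\]
For fixed $s$, $\vartheta_s*n_\e\to\vartheta_s*\rho$ uniformly. Hence $n_\e\to\rho$ in $L^m_{\rm loc}$. Corollary \ref{pressure} now gives $\mu_\e\nabla q_\e\to\nabla\rho^m$ in distributions. Also $\nabla W*\mu_\e\to\nabla W*\rho$ uniformly, because $\nabla W$ is Lipschitz. Thus $v\rho=-\nabla\rho^m-\rho\nabla(V+W*\rho)$, and Proposition \ref{unique} identifies $\rho$.

Conversely, suppose that $n_\e\to\rho$ in $L^m_{\rm loc}$. Since $\|n_\e(t)\|_{L^m}\leq C$, the functions
\[
G_\e(t,x)=\int\Phi_\e(x-y)\,|n_\e(t,y)-\rho(t,x)|^m\,dy
\]
tend to zero in $L^1_{\rm loc}$, and we may assume that they do so almost everywhere. From $\Pi=w^m\nu$, $w^m\leq\zeta_\e*n^m$, and Lemma \ref{volume},
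\begin{equation}\label{dom}
\e^{-d}\,\Pi_\e(B_\e(x))\leq C\,\Phi_\e*n_\e^m(x)\leq C(G_\e+\rho^m)(t,x).
\end{equation}
Fix $(t,x)$ with $G_\e(t,x)\to0$, put $a=\rho(t,x)$, and rescale by $\e$ around $x$. The rescaled $w=\zeta*n$ tends to $a$ locally uniformly. The first inequality in \eqref{dom} and $\Phi*\Phi\leq C\Phi$ show that $\int\Phi\,d\Pi$ stays bounded, and hence so does $\int\Phi\,d(\mu+\eta)$. If $a>0$, it follows that
\[
z-a^{m-2}w=\varphi*\big((w^{m-2}-a^{m-2})\mu\big)\to0
\]
locally uniformly. If $a=0$, then $z\to0$ for $m>1$, while $z\leq C$ for $m=1$. In every case $r\to a$ locally uniformly, so $S_{\e,L}\cap B_\e(x)$ is empty for small $\e$. Finally,
\[
\int_0^T\Pi_\e(S_{\e,L}\cap B_L)\,dt\leq C\int_0^T\!\!\int_{B_{L+1}}\e^{-d}\,\Pi_\e\big(S_{\e,L}\cap B_\e(x)\big)\,dx\,dt.
\]
The integrand tends to zero almost everywhere and is equi-integrable by \eqref{dom}. This proves \eqref{LE}.
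\end{proof}

\begin{remark}[the case $m=2$]\label{m2}
The first half of the proof uses \eqref{LE} only to know that $\cR\to0$ in $L^1_{\rm loc}$. For $m=2$ we have $\cR=2\e(\kappa_\e*\mu)|\nabla n|$, and along the gradient flow $\iint|\nabla n_\e|^2$ is bounded by the initial entropy plus a constant \cite[proof of Corollary 5.9]{CCP}. Thus, for $m=2$, \eqref{conclusion} holds for all data satisfying \eqref{data} whose entropy is $o(\e^{-2})$.
\end{remark}

\section{Freezing of gradient flows}\label{sec:freeze}

We now show that local equilibrium can fail. In this section $V=W=0$. A solution is the image of its initial datum under the flow of
\begin{equation}\label{velocity}
-\nabla q(x)=-\int\big(w(x)^{m-2}+w(x')^{m-2}\big)\nabla\varphi_\e(x-x')\,d\mu(x').
\end{equation}
In our examples $w$ stays bounded below on the support. The trajectories therefore solve a locally Lipschitz differential equation in $L^\infty(\mu(0))$ and are unique, also for $m<2$. The flow decreases $\F_\e$ and preserves the center of mass. Multiplying $\mu$ or $\varphi$ by a constant only rescales time.

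\begin{thm}[freezing for $m\neq2$]\label{freeze}
Let $d\geq1$, $m\geq1$, and $m\neq2$. There exist $\zeta\in C_c^\infty(\Rd)$ satisfying Assumption \ref{as:moll} and $C>0$ with the following property. For every bounded, compactly supported probability density $\rho_0$ and every $\e$, there is a smooth, compactly supported probability density $\mu_\e(0)\leq C\|\rho_0\|_\infty$ whose flow satisfies
\[
W_2(\mu_\e(t),\rho_0)\leq C\e\qquad\text{for all }t\geq0.
\]
The same bound holds for \eqref{ode}, with arbitrarily small masses and an open set of initial positions satisfying \eqref{data}.
\end{thm}

\begin{proof}
We first construct, for $\e=1$, a bound state made of three clusters. Let $\zeta^0\in C_c^\infty(B_1)$ be an even probability density and $\varphi^0=\zeta^0*\zeta^0$. Let $\gamma\in(0,1)$ be small. Choose an even $0\leq\psi\in C_c^\infty(\Rd)$ with $\|\psi\|_{L^2}=1$, dilated so that $\Psi=\psi*\psi$ satisfies $|\Psi-1|\leq\gamma$ on $B_{10\sqrt d}$. For a large odd integer $K$, set
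\[
\zeta(x)=\zeta^0(x)+K^{-1/4}\psi(x)\sum_{k=1}^d(1+\cos Kx_k).
\]
We omit the normalizing constant. Expand $\zeta*\zeta$ and integrate by parts in the oscillatory integrals. The only oscillating terms that are not $O(K^{-1})$ in $C^1$ are $\frac12K^{-1/2}\Psi(x)\cos Kx_k$. Thus, uniformly as $K\to\infty$,
\begin{equation}\label{ripple}
\varphi=\varphi^0+o(1),\qquad-\partial_k\varphi=\tfrac12K^{1/2}\,\Psi(x)\sin Kx_k+O(1).
\end{equation}

Let $g$ be any measure consisting of a cluster of mass $4^{1/m}$ near $0$, which we call species $1$, and two clusters of mass $1$ near $\pm\pi(1,\dots,1)$, which together form species $2$. The total masses of the species are $A_1=4^{1/m}$ and $A_2=2$. Put
\[
p_1=\big(4^{1/m}\varphi^0(0)\big)^{m-2},\qquad p_2=\varphi^0(0)^{m-2}.
\]
The masses are chosen so that $p_1A_1^2=p_2A_2^2$, and $p_1\neq p_2$ because $m\neq2$.

For $x\in\operatorname{supp}g$, let $X(x)$ be the center of its cluster. Set $(p(x),s(x))=(p_1,1)$ on species $1$ and $(p_2,-1)$ on species $2$. Write the trajectory of $x$ as $X(x)+(y_*+y(t,x))/K$, where $\int y\,dg=0$. The vector $y_*$ is constant in time, and we assume $|y_*|\leq1$. While $\|y\|_\infty\leq1$, different clusters are more than distance $2$ apart, so $w^{m-2}=p(x)+o(1)$ along the trajectories. Since $K$ is odd, \eqref{velocity} and \eqref{ripple} give, in the time variable $\frac12K^{3/2}t$,
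\[
\dot y_k(x)=\int\big(p(x)+p(x')\big)s(x)s(x')\,(1+O(\gamma))\sin\big(y_k(x)-y_k(x')\big)\,dg(x')+o(1).
\]
That is, $\dot y=\mathcal Ly+\mathcal N$ with $\|\mathcal N\|_\infty\leq C_1(\gamma\|y\|_\infty+\|y\|_\infty^2)+o(1)$, where $C_1$ is independent of $\gamma$ and $K$. To describe $\mathcal L$, let $\bar y_j$ be the mean of $y$ over species $j$, and let $j'$ be the other species. On species $j$,
\[
\mathcal Ly=-h_j(y-\bar y_j)-(p_1+p_2)A_{j'}(\bar y_j-\bar y_{j'}),
\]
where
\[
h_j=(p_1+p_2)A_{j'}-2p_jA_j=A_{j'}\big(\sqrt{p_1}-\sqrt{p_2}\big)^2>0.
\]
Under the linear flow, $y-\bar y_j$ decays at rate $h_j$, and $\bar y_1-\bar y_2$ decays at rate $(p_1+p_2)(A_1+A_2)$. Hence $\|e^{t\mathcal L}\|\leq C_2e^{-ct}$ on the functions in $L^\infty(g)$ of mean zero, with $C_2\geq1$. Both $y$ and $\mathcal N$ belong to this subspace. As long as $\|y\|_\infty\leq\gamma$, Duhamel's formula gives
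\[
\|y(t)\|_\infty\leq C_2\|y(0)\|_\infty+\frac{C_2}c\big(2C_1\gamma^2+o(1)\big).
\]
Fix $\gamma$ small and then $K$ large, so that the last term is at most $\gamma/4$. Suppose each cluster initially lies within $\gamma/(8C_2K)$ of its center. Then $\|y(0)\|_\infty\leq\gamma/(4C_2)$, and by continuity $\|y(t)\|_\infty\leq\gamma/2$ for all $t$. In particular, the solution remains supported in $B_{5\sqrt d}$ forever.

Now take such a $g$ smooth, and normalize it to have mass one. Partition $\Rd$ into cubes $Q$ of side $\Lambda\e$ with centers $x_Q$, where $\Lambda$ is so large that $B_{5\sqrt d}+\operatorname{supp}\varphi\subset B_{\Lambda/2}$. Set
\[
\mu_\e(0)=\sum_Q\rho_0(Q)\,g_\e(\cdot-x_Q).
\]
Then $\mu_\e(0)\leq\Lambda^d\|g\|_\infty\|\rho_0\|_\infty$. Each summand evolves as a rescaled copy of the solution above, and different summands never interact. So $\mu_\e(t)(Q)=\rho_0(Q)$ for all $Q$ and $t$, which proves the bound. For particles, let $g$ be atomic. Its atoms may be placed anywhere in the three small balls, independently in each cube.
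\end{proof}

\begin{remark}[the nonlocal $BV$ norm]
The norm in (A1) dominates $\int|\nabla(nb)|\,dx$. In the example, $nb$ vanishes on the boundary of each cube, and $\int nb\,dx=\Pi(\Rd)\geq c$. By Poincar\'e's inequality the norm is at least $c/\e$ at all times. Hence, for $m>2$, it cannot be bounded in terms of the energy, entropy, moments, and $L^\infty$ norm of the data.
\end{remark}

The mollifier above oscillates. We next show that freezing also occurs for the Gaussian, which is the mollifier used in the simulations of \cite{CCP}. Its forces are purely repulsive, so we work on the circle $\R/\mathbb Z$, and we identify measures there with periodic measures on $\R$.

\begin{thm}[freezing for the Gaussian]\label{gauss}
Let $\varphi$ be a Gaussian. There is $m_0$ such that, for every $m\geq m_0$, there exist a nonconstant, bounded probability density $\rho_0$ on $\R/\mathbb Z$, a sequence $\e\to0$, and smooth probability densities $\mu_\e(0)\leq C/\e$ with $\F_\e(\mu_\e(0))\leq C$, for which
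\[
\sup_{t\geq0}W_2(\mu_\e(t),\rho_0)\to0.
\]
\end{thm}

The entropy of these data is $O(\log(1/\e))$, far below the threshold in Remark \ref{m2}.

\begin{proof}
We work at unit scale, with $\varphi(x)=e^{-x^2/2}$, and put $u=-\varphi'$. Let $D$ be large, $\sigma=u(D)$, and $m\geq m_0=\sigma^{-3}$. The symbols $o$ and $O$ refer to $D\to\infty$, uniformly in the other parameters. For $N=6l$, let $(P_i)_{i\in\mathbb Z}$ be the $N$-periodic sequence made of $l$ copies of $(1,2,3)$ followed by $l$ copies of $(10,20,30)$. Note that $P_{i-1}\neq P_{i+1}$ for all $i$.

We first find an equilibrium $\sum a_i\delta_{X_i}$, with $N$-periodic masses $a_i$ and gaps $s_i=X_{i+1}-X_i$, in which $w(X_i)^{m-2}=P_i$. We require, for all $i$,
\begin{equation}\label{chain}
\sum_ja_j\varphi(X_i-X_j)=P_i^{1/(m-2)},\qquad\sum_{j\leq i<k}a_ja_k(P_j+P_k)\,u(X_k-X_j)=\sigma .
\end{equation}
Use as unknowns $a_i\in[0.9,1.1]$ and $t_i=u(s_i)/\sigma\in[0.01,1]$, with $s_i\in[D,D+1]$. Solving for the terms $j=i$ and $(j,k)=(i,i+1)$, respectively, puts \eqref{chain} in the fixed point form
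\[
a_i=1+O(\sigma),\qquad t_i=\frac{1+o(1)}{a_ia_{i+1}(P_i+P_{i+1})}.
\]
The right sides map the box of unknowns continuously into itself, so Brouwer's theorem gives a solution. For this solution,
\[
w'(X_i)=\sigma\Big(\frac1{P_i+P_{i+1}}-\frac1{P_{i-1}+P_i}+o(1)\Big),
\]
so that $|w'(X_i)|\geq c\sigma$. Therefore, at each $X_i$ and for $D$ large,
\begin{equation}\label{well}
q''=(m-2)w^{m-3}(w')^2+w^{m-2}w''+\varphi''*\eta\geq c\,m\sigma^2-C\geq1.
\end{equation}

Fix such a $D$, and fix $m$. From now on constants may depend on them, but not on $N$. Let $E(\tilde s)$ be the energy per period of the atoms $a_i$ with gaps $\tilde s$. The second equation in \eqref{chain} says that $\partial_iE(s)=-\sigma$ for every $i$. Moreover, $F$ is convex and increasing, and $\varphi''>0$ on $[2,\infty)$. Keeping only nearest neighbors in the Hessian, we find $D^2E\geq c\,\mathrm{Id}$ when $\max_i|\tilde s_i-s_i|\leq1$. For such gaps, if the total length is unchanged,
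\begin{equation}\label{convex}
E(\tilde s)-E(s)\geq c\sum_{i=1}^N|\tilde s_i-s_i|^2.
\end{equation}

Consider now periodic measures made of clusters of masses $a_i$, and let $\tilde s_i$ be the gaps between their centers of mass. By \eqref{well} and the decay of $\varphi$, there is $\gamma\in(0,1)$ such that $q''>0$ on the convex hull of each cluster whenever all widths and all $|\tilde s_i-s_i|$ are at most $\gamma$. Start from smooth clusters of width $c_1/N$ with centers of mass $X_i$. While the preceding conditions hold, the widths do not increase, so the energy per period differs from $E(\tilde s(t))$ by at most $Cc_1$. Since the energy decreases, \eqref{convex} gives $\sum_i|\tilde s_i(t)-s_i|^2\leq Cc_1$. For small $c_1$ this is less than $\gamma^2$, and the conditions persist for all time. By the Cauchy--Schwarz inequality and conservation of the center of mass, no cluster ever moves farther than $C\sqrt N$.

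Rescale space by $\e=(\sum_{i=1}^Ns_i)^{-1}$, which is comparable to $1/N$, and normalize the mass. The data are bounded by $C/\e$, and $w\leq C$. Along a subsequence they converge to a bounded density $\rho_0$, and $W_2(\mu_\e(t),\mu_\e(0))\leq C\sqrt\e$ for all $t$. It remains to see that $\rho_0$ is not constant. Apart from the two junctions, $t_i\geq1/6$ in the first half of the chain and $t_i\leq1/29$ in the second. Since $|(\log u)'|\leq D+1$ on $[D,D+1]$, the corresponding gaps differ by at least $1/(D+1)$. In the limit, the lengths of the two halves are thus in a ratio of at least $1+(D+1)^{-2}$. Their masses are in the ratio $1+O(De^{-D^2/2})$, which is smaller for $D$ large.
\end{proof}

We close this section with a simpler example, caused by under-resolution, in which the data are well prepared.

\begin{prop}[well-prepared data]\label{coarse}
Let $m\geq2$, and let $\rho$ be a Barenblatt solution with continuous datum $\rho_0$. There exist $T>0$, a mollifier $\zeta\in C_c^\infty(\Rd)$, and particle data satisfying \eqref{data} and $\F_\e(\mu_\e(0))\to\F(\rho_0)$, for which the solutions of \eqref{ode} do not converge to $\rho$ on $[0,T]$.
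\end{prop}

\begin{proof}
With $\zeta^0$ as above, let $\zeta=1_{[-1/2,1/2]^d}*\zeta^0$, so that $\sum_{k\in\mathbb Z^d}\varphi(\cdot-k)=1$. Give each point of $\e\mathbb Z^d$ the mass that $\rho_0$ assigns to its cell. Then $w\to\rho_0$ uniformly, so the energies converge. At all times $w_i\geq m_i\varphi_\e(0)$, and therefore
\[
\liminf_{\e\to0}\F_\e(\mu_\e(T))\geq\varphi(0)^{m-1}\F(\rho_0).
\]
If $\mu_\e$ converged to $\rho$, energy dissipation and lower semicontinuity of the action would give
\[
\limsup_{\e\to0}\F_\e(\mu_\e(T))\leq\F(\rho_0)-\int_0^T|\rho'|^2\,dt=\F(\rho(T)),
\]
where $|\rho'|$ is the metric derivative. This is a contradiction for large $T$, since $\F(\rho(T))\to0$.
\end{proof}

Splitting each atom into many coincident particles does not change the solution of \eqref{ode}. Hence this example persists with $\max_im_i=o(\e^d)$.

\section{Convergent particle methods}\label{sec:particles}

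We now turn Theorem \ref{criterion} into convergence results that assume nothing about the approximate solutions. The link is that a light particle in the unstable set can lower the energy by a definite amount.

\begin{lem}[gain from one jump]\label{gain}
For every $L\geq1$ there is $c_L>0$ with the following property. Let $\mu=\sum_jm_j\delta_{x_j}$, and suppose that $x_i\in S_{\e,L}$ and $m_i\leq c_L\e^d$. Then moving particle $i$ by a suitable vector of length at most $L\e$ lowers $\F_\e$ by at least $c_Lm_iw(x_i)^{m-1}$.
\end{lem}

\begin{proof}
Write $x=x_i$, $a=m_i$, and $s=a\varphi_\e(0)$. Choose $y$ with $|y-x|\leq L\e$ and $r(x)>(1+1/L)r(y)+1/L$. After the move from $x$ to $y$, the function $w$ becomes $\tilde w=w+a\varphi_\e(\cdot-y)-a\varphi_\e(\cdot-x)$, and $|\tilde w-w|\leq s$. With $\mu'=\mu-a\delta_x$, the decrease in energy is $aG$, where
\[
G=F(w(x))-F(\tilde w(y))-\frac1a\int\big(F(\tilde w)-F(w)\big)\,d\mu'.
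\]
We also have
\begin{equation}\label{linear}
\frac1a\int F'(w)(\tilde w-w)\,d\mu'\leq z(y)-z(x)+s\,w(x)^{m-2}.
\end{equation}
For $m\leq2$, concavity of $F$ gives
\begin{equation}\label{concave}
G\geq q(x)-F(w(y)+s)-z(y)-s\,w(x)^{m-2}.
\end{equation}
If $m=1$, then $0\leq z\leq C$, so $r$ and $w$ are comparable. For small $s$, \eqref{concave} yields
\[
G\geq\log\frac{r(x)}{r(y)+Cs}-\frac{Cs}{r(x)}\geq\log\Big(1+\frac1L\Big)-CLs,
\]
which proves the claim.

Let $m>1$. By homogeneity we may divide all masses by $r(x)$, which multiplies $s$ by at most $L$. Then $r(x)=1$, the functions $w$ and $z$ are bounded by $C$ at $x$ and at $y$, and
\[
q(x)-q(y)\geq\frac m{m-1}\big(1-(1+1/L)^{1-m}\big)>0.
\]
It suffices to show that $G\geq q(x)-q(y)-o(1)$ as $s\to0$, uniformly in $\mu$. For $m\leq2$ this follows from \eqref{concave} and $w(x)\geq s$. For $m>2$ and any $\gamma>0$,
\[
F(\tilde w)-F(w)\leq F'(w)(\tilde w-w)+\big(\gamma F'(w)+C_\gamma s^{m-2}\big)|\tilde w-w|.
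\]
By \eqref{linear}, inequality \eqref{concave} then holds up to the error $\gamma(z(x)+z(y))+C_\gamma s^{m-2}(w(x)+w(y))$. We choose $\gamma$ small and then $s$ small.
\end{proof}

Let $\Gamma_{i,L}\geq0$ be the largest decrease of the total energy $\E_\e$ obtainable by moving particle $i$ a distance at most $L\e\leq1$. Such a move changes the drift and interaction energies by at most $CL\e\,m_i(1+|x_i|+M_1(\mu))$. Summing Lemma \ref{gain} over the unstable particles, we obtain
\begin{equation}\label{key}
c_L\,\Pi(S_{\e,L})\leq\sum_i\Gamma_{i,L}+CL\e\,(1+M_1(\mu))\qquad\text{whenever }\max_im_i\leq c_L\e^d.
\end{equation}

\subsection{The blob method with jumps}

\begin{defi}[blob method with jumps]\label{jumps}
Fix a range $\ell$ and a threshold $\theta\geq2\ell>0$. An \emph{admissible jump} is a move of one particle $i$ by a distance at most $\ell$ that lowers $\E_\e$ by at least $\theta m_i$. The particles follow \eqref{ode} as long as there is no admissible jump. As soon as there is one, admissible jumps are performed one at a time, chosen by any rule, until none is left. Then \eqref{ode} resumes.
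\end{defi}

\begin{thm}[convergence of the blob method with jumps]\label{main}
Let $m\geq1$, $d\geq1$, and $T>0$. Let $\mu_\e(0)=\sum_im_i\delta_{x_i(0)}$ be probability measures with finitely many masses $m_i>0$, satisfying \eqref{data}. Suppose that
\[
\frac{\max_im_i}{\e^d}\to0,\qquad\frac\e\ell\to0,\qquad\frac\ell\theta\to0,\qquad\theta\to0.
\]
Then the method of Definition \ref{jumps} is well defined on $[0,T]$, and it converges in the sense of \eqref{conclusion} to the gradient flow solution of \eqref{pde} with datum $\rho_0$. If $J_i$ is the total length of the jumps of particle $i$, then $\sum_im_iJ_i\leq C\ell/\theta$.
\end{thm}

\begin{proof}
Since $w_i\geq m_i\varphi_\e(0)$, the energy is a $C^2$ function of the positions. The set of configurations with an admissible jump is closed. Let $H(t)$ be the sum of the masses that have jumped up to time $t$, counted with multiplicity, and let $D(t)=\int_0^t\!\int|v_\e|^2d\mu_\e\,ds$. At every stage of the construction,
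\[
\E_\e(\mu_\e(t))+D(t)+\theta H(t)\leq\E_\e(\mu_\e(0))\leq C,\qquad M_1(\mu_\e(t))\leq C+\sqrt{TD(t)}+\ell H(t).
\]
By Lemma \ref{volume} and $\ell\leq\theta/2$, it follows that $D$, $\theta H$, $M_1$, and $\F_\e$ are bounded above by $C$. In particular there are finitely many jumps, the method is defined on $[0,T]$, and $\sum_im_iJ_i\leq\ell H(T)\leq C\ell/\theta$.

We check Definition \ref{approx}. We have just proved (i). For (ii), the action of $\partial_t\mu_\e+\nabla\cdot(v_\e\mu_\e)$ on a test function $\psi$ is at most $\|\nabla\psi\|_\infty\sum_im_iJ_i$, which tends to zero. For (iii), let $\tilde\mu_\e(t)$ have masses $m_i$ at the points $x_i(0)+\int_0^tv_\e(s,x_i(s))\,ds$. These curves are bounded in $C^{1/2}([0,T];\cP_2)$, and $W_1(\mu_\e,\tilde\mu_\e)\leq\sum_im_iJ_i$.

Finally, fix $L$. For small $\e$ we have $L\e\leq\ell$, so $\Gamma_{i,L}<\theta m_i$ except at the jump times. By \eqref{key}, $\Pi_\e(S_{\e,L})\leq c_L^{-1}(\theta+CL\e)\to0$. Thus \eqref{LE} holds, and Theorem \ref{criterion} applies.
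\end{proof}

\begin{remark}[on the hypotheses]
Let $\lambda_\e\to\infty$ arbitrarily slowly. The choice $\ell=\e\sqrt{\lambda_\e}$, $\theta=1/\sqrt{\lambda_\e}$ gives $\sum_im_iJ_i\leq C\e\lambda_\e$. The hypotheses on the data hold for the grid discretization of \cite[Theorem 6.1]{CCP}, with spacing $h=o(\e)$, of any bounded, compactly supported density. If no jump is triggered, the theorem certifies convergence of the original method. In general the jumps cannot be omitted, by Theorem \ref{freeze} and Proposition \ref{coarse}. The proof of that proposition also applies in the presence of jumps, using the action of $\tilde\mu_\e$. Hence the condition on the masses cannot be relaxed to $\max_im_i=O(\e^d)$.
\end{remark}

\subsection{Implicit time stepping}
A large implicit time step has the same effect as the jumps. Given $\tau>0$ and a configuration $x^k=(x_i^k)_i$, let
\[
\mathcal J_k(x)=\E_\e\Big(\sum_im_i\delta_{x_i}\Big)+\frac1{2\tau}\sum_im_i|x_i-x_i^k|^2.
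\]
Let $x^{k+1}$ be any configuration such that $\mathcal J_k(x^{k+1})\leq\mathcal J_k(x^k)$ and such that $\mathcal J_k$ cannot be lowered by moving a single particle. A minimizer, which exists by Lemma \ref{volume}, is one choice. Since $x^{k+1}$ is a critical point of $\mathcal J_k$, it solves the backward Euler equations for \eqref{ode}. Set $\mu_\e(t)=\sum_im_i\delta_{x_i^{k+1}}$ for $k\tau<t\leq(k+1)\tau$.

\begin{thm}[convergence of the implicit blob method]\label{implicit}
Let $m\geq1$, $d\geq1$, and $T>0$. Suppose that \eqref{data} holds, $\max_im_i=o(\e^d)$, $\tau\to0$, and $\e^2/\tau\to0$. Then \eqref{conclusion} holds.
\end{thm}

\begin{proof}
On the $k$th time interval, $v_\e(x_i^{k+1})=(x_i^{k+1}-x_i^k)/\tau$. Summing the descent condition gives $\E_\e+\frac12D\leq C$ at the grid times. As before, $D$, $M_1$, and $\F_\e$ are bounded above. Taylor's formula bounds the action of $\partial_t\mu_\e+\nabla\cdot(v_\e\mu_\e)$ on a fixed test function by $C\tau(1+D)$. Taking $\tilde\mu_\e$ to be given by the piecewise linear trajectories, we see that $(\mu_\e)_\e$ is an approximate flow. Optimality with respect to particle $i$ gives
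\[
\Gamma_{i,L}\leq m_i\Big(L\e\,|v_\e(x_i^{k+1})|+\frac{L^2\e^2}{2\tau}\Big).
\]
By \eqref{key}, $\int_0^T\Pi_\e(S_{\e,L})\,dt\leq C_L(\e+\e^2/\tau)\to0$, and Theorem \ref{criterion} applies.
\end{proof}

Some lower bound on $\tau$ is necessary. As $\tau\to0$ with the other parameters fixed, the scheme converges to \eqref{ode}, which may freeze.

\appendix
\section{Proofs of preliminary results}\label{app}

\begin{proof}[Proof of Lemma \ref{volume}]
There is $c>0$ with $\varphi\geq c$ on $B_c$. On a cube $Q$ of diameter less than $c\e$, we have $w\geq c\e^{-d}\mu(Q)$, so $\nu(Q)\leq\e^d/c$. Summing over cubes gives the first two bounds. The next two follow from H\"older's inequality, since $\mu=w\nu$, $\eta=w^{m-1}\nu$, and $\Pi=w^m\nu$. For the last claim, $V$ and $W$ are bounded below, and $\F_\e\geq0$ if $m>1$. If $m=1$, Jensen's inequality gives
\[
-\F_\e(\mu)-M_1(\mu)=\int\log\frac{e^{-|x|}}{w}\,d\mu\leq\log\int e^{-|x|}\,d\nu\leq C.\qedhere
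\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{allard}]
By the Hahn--Banach and Riesz theorems, $\nabla f=j+\nabla\cdot R$, where $j$ and $R$ are vector and matrix valued measures of total variation at most $CA$ and $Ce$. After a preliminary mollification, we may assume that $f$, $j$, and $R$ are smooth and lie in $L^1\cap L^2$, and that $f$ vanishes outside $B_{M+1}$.

Let $\vartheta\in C_c^\infty(B_1)$ be a radial probability density and $f^s=\vartheta_s*f$. Let $\mathsf N$ be the fundamental solution of the Laplacian and $K^s=\nabla\mathsf N-\vartheta_s*\nabla\mathsf N$. By Newton's theorem $K^s$ vanishes outside $B_s$, so $\|K^s\|_{L^1}\leq Cs$. We have
\[
f-f^s=\sum_kK^s_k*j_k+g,\qquad g=\sum_{k,l}\partial_k\partial_l\Delta^{-1}(R_{kl}-\vartheta_s*R_{kl}).
\]
The weak type $(1,1)$ estimate for singular integrals \cite[Chapter II]{Stein} gives $|\{|g|>t\}|\leq Ce/t$. Hence $\int_{B_{M+2}}|g|^{1/2}\leq Ce^{1/2}$. Since $f\geq0$,
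\[
(f^s-f)_+\leq|K^s|*|j|+\min(f^s,|g|)\leq|K^s|*|j|+(f^s|g|)^{1/2}.
\]
Here $f^s\leq Cs^{-d}\|f\|_{L^1}$, and $f^s$ vanishes outside $B_{M+2}$. As $f-f^s$ has mean zero,
\[
\|f-f^s\|_{L^1}=2\int(f^s-f)_+\,dx\leq CsA+C(s^{-d}e\|f\|_{L^1})^{1/2}.
\]
To finish, use $\|f(\cdot+h)-f\|_{L^1}\leq2\|f-f^s\|_{L^1}+|h|\,\|\nabla f^s\|_{L^1}$ and $\|\nabla f^s\|_{L^1}\leq C(A+e/s)$.
\end{proof}

\end{document}
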